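# Perfectly indistinguishable photons from a two-photon cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two photons of a radiative cascade are normally entangled in time. For the biexciton cascade of a quantum dot, this limits the two-photon interference visibility to $V=1/(1+\tau_{XX}/\tau_X)$. We show analytically that a passive, time-independent photonic environment can remove the limit completely. The two decay paths are made to interfere through the exciton fine structure, and the two-photon wavefunction then factorises. Without loss or dephasing, both photons have $V=1$ at unit efficiency, and any lifetime ratio is allowed. With background decay, the collected pairs still have $V=1$, and the lost fraction is of the optimal order $1/F$ at Purcell factor $F$. The deterministic scheme requires non-reciprocity. A reciprocal version with one external etalon gives $V=1$ at reduced efficiency.

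---

Entanglement swapping relies on interference between photons from different pairs, so each photon should occupy a single temporal mode. A quantum dot (QD) can deliver a pair on demand: the biexciton emits an XX photon, and the remaining exciton emits an X photon. However, the first decay starts the second at a random time. Either photon on its own is therefore in a mixed state.

For spectrally flat reservoirs and no dephasing, the visibility of each photon is [1–3]

$$V=\frac{1}{1+r},\qquad r=\frac{\tau_{XX}}{\tau_X}.\tag{1}$$

Selective Purcell enhancement reduces $r$ [4]. Baltisberger *et al.* confirmed Eq. (1) over two decades in $r$, reaching $94\pm2\%$ for XX and $82\pm6\%$ for X at $r=0.08$ [5]. Behrends *et al.* obtained 90% and 61% at telecom wavelengths [6], and Heinisch *et al.* calculate 96% for the XX photon [7]. This approach remains bounded by Eq. (1). It also conflicts with efficient collection, since enhancing the X transition raises $r$ again.

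Other remedies repair only the X photon. A second laser pulse can stimulate the upper transition [8]. Alternatively, the X photon can be synchronised using the detection time of its partner, as shown by Joos *et al.* [9].

Here we construct a static environment in which both photons are exactly pure and neither is sacrificed. The work is theoretical, and the proofs are given in the Supplemental Material.

We consider the full four-level system. The excitons $|X_1\rangle$ and $|X_2\rangle$ have orthogonal linear dipoles at 45° to the fine-structure axes, so a splitting $\delta=2s$ couples them. At the X frequency, a polarised broadband cavity collects from $|X_2\rangle$ at rate $\kappa$. This arrangement is known from single-photon sources [10,11]. Each exciton also decays into uncollected modes at rate $\gamma$, and the biexciton does so at rate $\gamma_B\ge\gamma$. The doublet evolves under

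$$h=\begin{pmatrix}-i\gamma/2&s\\ s&-i(\gamma+\kappa)/2\end{pmatrix}.\tag{2}$$

At the XX frequency, both transitions $|XX\rangle\to|X_j\rangle$ feed the *same* output channel, with coupling amplitudes $w_j(\omega)$. Let $\omega$ and $\nu$ be the detunings of the XX and X photons from their line centres. The amplitude of a collected pair is (Sec. 1)

$$\psi(\omega,\nu)=\sqrt\kappa\;\frac{s\,w_1(\omega)+(\nu+i\gamma/2)\,w_2(\omega)}{\det(\nu-h)}\;G(\omega+\nu),\tag{3}$$

where $G$ is the biexciton propagator. The pair efficiency $\eta$ is the squared norm of $\psi$. The visibility $V$ is the purity of either photon in the normalised pair state.

Two observations lead to the construction. First, a biexciton that decays exponentially at rate $\Gamma=1/\tau_{XX}$ has $G=1/(\omega+\nu+i\Gamma/2)$. This denominator is what entangles the photons. With two paths, the numerator of Eq. (3) can cancel it. We choose

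$$w_1=(\omega+ib)f(\omega),\qquad w_2=s f(\omega),\qquad b=\frac{\Gamma-\gamma}{2},\tag{4}$$

and the numerator becomes $sf(\omega)(\omega+\nu+i\Gamma/2)$. A related cancellation occurs between the two emission orders of a harmonic oscillator [12]. That one needs degenerate transitions, whereas Eq. (4) works for a large biexciton binding energy.

Second, a structured reservoir acts back on the QD and generally spoils the exponential decay. The free function $f$ can restore it. Define

$$\lambda_\pm=\frac{\kappa\pm\sqrt{\kappa^2-4\delta^2}}{4},\qquad C(t)=\frac{\lambda_+e^{-\lambda_-t}-\lambda_-e^{-\lambda_+t}}{\lambda_+-\lambda_-},$$

with the limit understood at $\kappa=2\delta$. We require

$$\int|f(\omega)|^2e^{-i\omega t}\,d\omega=n\,\frac{e^{-b|t|}}{C(|t|)},\qquad n=\frac{\Gamma-\gamma_B}{\Gamma-\gamma}.\tag{5}$$

Our main result is the following (Sec. 2). *Let $\kappa\ge2\delta>0$ and $\Gamma>\max(\gamma+2\lambda_-,\gamma_B)$. Then Eq. (5) has a solution with bounded couplings (4). For these couplings the biexciton decays exponentially at rate $\Gamma$, and the collected pair is an exact product state, with*

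$$V=1,\qquad \eta=n\,\eta_X,\qquad \eta_X=\frac{\kappa}{\kappa+2\gamma}\;\frac{\delta^2}{\delta^2+\gamma(\kappa+\gamma)}.\tag{6}$$

*For $\gamma=\gamma_B=0$ we have $\eta=1$, and every lifetime ratio $0<r<\infty$ occurs for suitable parameters.*

The X photon emerges as though $|X_1\rangle$ had been prepared at exactly $t=0$. This is consistent with the order of the two transitions, because the XX photon can wait in the photonic structure and leave after its partner.

We next compare with Eq. (1) at a finite Purcell factor. Take $\gamma_B=2\gamma$, and limit the golden-rule rates $2\pi(|w_1|^2+|w_2|^2)$ and $\kappa$ to $F\gamma$ at every frequency. The conventional scheme obeys

$$\Big(\frac1V-1\Big)(1-\eta)\ge\frac1{F+2},\tag{7}$$

so its distinguishability or its loss is at least of order $F^{-1/2}$. The present scheme achieves

$$V=1,\qquad 1-\eta<\frac{14}{F},\tag{8}$$

while every choice of $w$ loses at least $1/(F+1)$ (Sec. 3). At $F=40$, a value reached with QDs [13], we obtain $V=1$ with $\eta\approx73\%$. At that efficiency Eq. (7) allows at most 92%. If photons whose partner was lost are also counted, each visibility is still at least $\eta^2>1-28/F$.

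The form (4) is forced. *For the doublet (2), whatever the XX reservoir, a product pair state requires $\delta\neq0$, exponential biexciton decay, and couplings of the form (4) up to a frequency shift* (Sec. 4). In particular, a three-level ladder with a flat X reservoir never reaches $V=1$, even with cavity funnelling [14] on its upper transition. The relative phase in Eq. (4) also implies that $V=\eta=1$ needs a non-reciprocal environment.

The exact reservoir contains infinitely many resonances, but a few are enough in practice. We give a structure with $N$ cavity modes on a one-way waveguide (Secs. 5.1 and 5.2). With $x=\delta/\Gamma$, it satisfies

$$V\ge1-2\epsilon_N^2,\qquad \epsilon_N=(N!)^2x^{2N}\,[1+(2N+1)x].\tag{9}$$

Without background decay, $\eta=1$ whenever $\epsilon_N<1$. At $\kappa=2\delta$ the exact design then has $r=x/(3-x)$, and its $N$-mode version obeys

$$1-V=O(r^{4N+2})\qquad(r\to0).\tag{10}$$

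One mode thus turns the linear error of Eq. (1) into a sixth-order error. At the design ratio $r=0.08$, Eq. (9) guarantees $V>98.6\%$ for $N=1$ and $V>99.9\%$ for $N=2$. Equation (1) gives 92.6%.

Non-reciprocity can be avoided if some loss is acceptable. Let the two XX polarisations be collected through ordinary flat channels at rates $\Gamma_1$ and $\Gamma_2$, so that $\Gamma=\Gamma_1+\Gamma_2+\gamma_B$. Rotate them to a common polarisation and send them onto opposite sides of an asymmetric etalon. One output port then realises Eq. (4). For all $\delta,\kappa>0$, the pairs at this port have (Sec. 5.3)

$$V=1,\qquad \eta=\frac{\Gamma_1\,\eta_X}{\sqrt{(\Gamma-\gamma)^2+\delta^2\Gamma_1/\Gamma_2}}.\tag{11}$$

As an example, take $\gamma^{-1}=484$ ps, $\gamma_B=2\gamma$, $\Gamma_1=\kappa=10\gamma$ and $\delta=8\gamma$. These are close to the rates and splitting in Ref. [5], where the two transitions were enhanced one at a time. With $\Gamma_2=4\gamma$, an etalon of 6.5 GHz linewidth gives $V=1$ at $\eta\approx36\%$.

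In conclusion, Eq. (1) is not an intrinsic limit of cascaded emission. Interference of the two decay paths removes the temporal correlation exactly, without modulation, feed-forward or discarded photons.

Our model shares the idealisations behind Eq. (1): preparation is instantaneous, phonons are neglected, and the two spectral bands are well separated. The auxiliary optics are assumed lossless. Markovian dephasing is bounded in Sec. 3. A device would need cavity resonances at both transitions. Because the scheme uses the polarisation degree of freedom, it does not produce polarisation entanglement. It is suited to the time-bin protocol [2], which superposes an early and a late emission of the same pair. Each time bin would then hold exactly one mode per photon.

## References

1. H. Huang and J. H. Eberly, J. Mod. Opt. **40**, 915 (1993).
2. C. Simon and J.-P. Poizat, Phys. Rev. Lett. **94**, 030502 (2005).
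3. E. Schöll *et al.*, Phys. Rev. Lett. **125**, 233605 (2020).
4. T. Huber *et al.*, Opt. Express **21**, 9890 (2013).
5. T. L. Baltisberger *et al.*, arXiv:2512.16617.
6. R. Behrends *et al.*, arXiv:2602.06140.
7. N. Heinisch *et al.*, arXiv:2602.18153.
8. F. Sbresny *et al.*, Phys. Rev. Lett. **128**, 093603 (2022).
9. R. Joos *et al.*, arXiv:2609.24858.
10. H. Ollivier *et al.*, arXiv:1910.08863.
11. L. Vannucci and N. Gregersen, arXiv:2512.02798.
12. V. Weisskopf and E. Wigner, Z. Phys. **65**, 18 (1930).
13. F. Liu *et al.*, Nat. Nanotechnol. **13**, 835 (2018).
14. T. Grange *et al.*, Phys. Rev. Lett. **114**, 193601 (2015).
15. R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Secs. 9.10 and 9.12.
16. C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, *ibid.* **70**, 2273 (1993).

---

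# Supplemental Material

## 1. Model and Two-Photon Amplitude

Let $A^\dagger(\omega)$ create a photon in an outgoing scattering mode of the XX channel. The interaction is

$$\sum_j\int d\omega\;w_j(\omega)\,A^\dagger(\omega)\,|X_j\rangle\langle XX|+\text{h.c.}$$

We make no Markov approximation for this channel, so reabsorption is included. Frequency integrals over flat tails are taken symmetrically, as usual in Wigner-Weisskopf theory.

Let $c(t)$ be the biexciton amplitude. Let $\Phi(\omega,t)\in\mathbb C^2$ be the amplitude for an exciton together with one XX photon. With $w=(w_1,w_2)^T$, $c(0)=1$ and $\Phi(\omega,0)=0$,

$$i\dot c=-\tfrac i2\gamma_Bc+\int w^\dagger\Phi\,d\omega,\qquad i\dot\Phi=(\omega+h)\Phi+wc.$$

Apply the transform $\hat y(z)=-i\int_0^\infty e^{izt}y(t)\,dt$ for $\operatorname{Im}z>0$. Writing $R=(z-\omega-h)^{-1}$ and $G=\hat c$, we find $\hat\Phi=RwG$ and

$$G(z)^{-1}=z+\tfrac i2\gamma_B-\Sigma(z),\qquad \Sigma(z)=\int w^\dagger Rw\,d\omega.\tag{S1}$$

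Any further XX channels add their own terms to $\Sigma$.

Once the X photon is emitted, the QD no longer interacts with the XX band. The amplitude for collecting X at time $t$ and XX at frequency $\omega$ is therefore $\sqrt\kappa\,e^{i\omega t}\Phi_2(\omega,t)$. Its transform in $t$ is

$$\psi(\omega,\nu)=\sqrt\kappa\,\langle X_2|(\nu-h)^{-1}w(\omega)\;G(\omega+\nu).\tag{S2}$$

Inverting the $2\times2$ matrix gives Eq. (3). The efficiency is $\eta=\iint|\psi|^2\,d\omega\,d\nu/2\pi$.

## 2. Exact Factorisation

### 2.1 Existence of the reservoir

We must show that the right side of Eq. (5) has a non-negative Fourier transform. Note that $\lambda_++\lambda_-=\kappa/2$ and $\lambda_+\lambda_-=s^2$. Put $u=\lambda_-/\lambda_+$ and $a_0=b-\lambda_-$. By hypothesis, $a_0>0$.

For $\kappa>2\delta$ and $t\ge0$,

$$\frac{e^{-bt}}{C(t)}=\frac{(1-u)\,e^{-a_0t}}{1-ue^{-(\lambda_+-\lambda_-)t}}=\langle e^{-at}\rangle.\tag{S3}$$

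The average is over the values $a=a_0+k(\lambda_+-\lambda_-)$, $k=0,1,\dots$, with probabilities $(1-u)u^k$.

For $\kappa=2\delta$ we have $C=(1+st)e^{-st}$. Then $e^{-bt}/C=\langle e^{-at}\rangle$ holds with $a-a_0$ exponentially distributed with mean $s$.

In both cases $a\ge a_0$, $\langle a\rangle=b$ and $\operatorname{Var}a=s^2$. Equation (5) is thus solved by a positive mixture of Lorentzians,

$$|f(\omega)|^2=\frac n\pi\Big\langle\frac{a}{\omega^2+a^2}\Big\rangle.\tag{S4}$$

The phase of $f$ is arbitrary. The couplings are bounded because $|f|^2\le nb/[\pi(\omega^2+a_0^2)]$.

### 2.2 Biexciton decay

For later use, let $|f|^2$ be any even function with integral $n$, and let $m(t)=\int|f|^2e^{-i\omega t}d\omega$. Define $D=z+i\Gamma/2$ and $\tilde D=D-2ib$.

Equation (4) reads $w=f\,(\omega+h+i\Gamma/2)|X_1\rangle$. Since $|X_1\rangle$ does not couple to the X cavity, $\langle X_1|h^\dagger=\langle X_1|(h+i\gamma)$. Hence

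$$w=f\,(D-R^{-1})|X_1\rangle,\qquad w^\dagger=f^*\langle X_1|(\tilde D-R^{-1}).$$

Using $(R^{-1})_{11}=D-ib-\omega$, we obtain

$$w^\dagger Rw=|f|^2\big[D\tilde DR_{11}-\tilde D-ib-\omega\big].$$

The last term integrates to zero by symmetry.

The function $C$ solves $\ddot C+\tfrac\kappa2\dot C+s^2C=0$ with $C(0)=1$ and $\dot C(0)=0$. It follows that $(e^{-iht})_{11}=e^{-\gamma t/2}C(t)$, and so

$$L(z)\equiv\int|f|^2R_{11}\,d\omega=-i\int_0^\infty e^{izt-\gamma t/2}\,m(t)\,C(t)\,dt.$$

Thus $\Sigma=\tilde D(DL-n)-inb$. Since $\gamma_B/2+nb=\Gamma/2$, Eqs. (S1) and (3) become

$$G=\frac1{D(1-\epsilon)},\qquad \psi=\frac{f(\omega)\,g(\nu)}{1-\epsilon(\omega+\nu)},\qquad \epsilon(z)=\tilde D\Big(L-\frac nD\Big),\tag{S5}$$

where $g(\nu)=\sqrt\kappa\,s/\det(\nu-h)$.

Now impose Eq. (5). Then $mC=ne^{-bt}$, so $L=n/D$ and $\epsilon\equiv0$. Therefore

$$c(t)=e^{-\Gamma t/2},\qquad \psi(\omega,\nu)=f(\omega)\,g(\nu).$$

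This proves $V=1$. The function $g$ is the transform of $\sqrt\kappa\,(e^{-iht})_{21}$, the wavepacket emitted by an exciton prepared in $|X_1\rangle$ at $t=0$.

### 2.3 Efficiency and lifetime ratio

With $\mu_\pm=\lambda_\pm+\gamma/2$ we have $\det(\nu-h)=(\nu+i\mu_+)(\nu+i\mu_-)$. Hence

$$\int|g|^2\frac{d\nu}{2\pi}=\frac{\kappa s^2}{2\mu_+\mu_-(\mu_++\mu_-)}=\eta_X,$$

which proves Eq. (6). This integral also holds for $\kappa<2\delta$.

Now set $\gamma=\gamma_B=0$, so that $n=\eta_X=1$. Background decay multiplies the X intensity by $e^{-\gamma t}$. The mean X emission time is therefore

$$\tau_0=-\partial_\gamma\eta_X\big|_{\gamma=0}=\frac2\kappa+\frac\kappa{\delta^2}.$$

We define $\tau_X$ as the mean time spent in the exciton doublet. Then $\tau_0=\tau_{XX}+\tau_X$, and $r=1/(\Gamma\tau_0-1)$. The condition $\Gamma>2\lambda_-$ becomes

$$\frac1r>u+\frac{2u}{1+u}.$$

For any $r$, this holds once $\delta/\kappa$ is small enough. At $\kappa=2\delta$ it allows all $r<1/2$, and $\tau_0=3/\delta$ gives $r=x/(3-x)$.

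## 3. Background Decay and Dephasing

### 3.1 Finite Purcell factor

Take $\gamma_B=2\gamma$. The conventional scheme has $1/V-1=(\kappa+\gamma)/\Gamma$, $1-\eta\ge\gamma/(\kappa+\gamma)$ and $\Gamma\le(F+2)\gamma$. These give Eq. (7).

For our reservoir, $\langle a^2\rangle=b^2+s^2$, and the golden-rule rate is

$$\Lambda(\omega)=2\pi\|w\|^2=2n\,\big(\omega^2+\langle a^2\rangle\big)\Big\langle\frac a{\omega^2+a^2}\Big\rangle.$$

Direct subtraction gives

$$\Lambda(0)-\Lambda(\omega)=2n\operatorname{Cov}\Big(a^2,\;\frac{-\omega^2}{a(\omega^2+a^2)}\Big)\ge0,$$

because both arguments are non-decreasing in $a$. Averaging the identity

$$\frac1a=\frac1b-\frac{a-b}{b^2}+\frac{(a-b)^2}{ab^2}$$

and using $n\le1$ then yields

$$\Lambda(\omega)\le2(b^2+s^2)\Big(\frac1b+\frac{s^2}{a_0b^2}\Big).$$

For $F\ge2$, choose $s=2F\gamma/15$, $b=2s$ and $\kappa=4s$. Then $a_0=s$, $\Lambda\le15s/2=F\gamma$ and $\kappa<F\gamma$.

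With these values $1-n=\gamma/(4s)$. The inequality $e^{-\gamma t}\ge1-\gamma t$ gives $1-\eta_X\le\gamma\tau_0=3\gamma/(2s)$. Therefore $1-\eta\le105/(8F)$, which proves Eq. (8). At $F=40$, Eq. (6) gives $n=0.953$ and $\eta_X=0.764$.

For the converse, take any $w$ with $\Lambda\le F\gamma$, and put $T=\int_0^\infty|c|^2dt$. Each of the two components of $\sqrt\kappa\langle X_2|(\nu-h)^{-1}$ is a single-photon emission amplitude of norm at most one. Applying the Cauchy-Schwarz inequality and Parseval's theorem to Eq. (S2) gives $\eta\le2F\gamma T$. Background decay of the biexciton alone gives $1-\eta\ge2\gamma T$. Hence $1-\eta\ge1/(F+1)$.

### 3.2 Unpaired photons and dephasing

If unpaired photons are counted, the state of either photon is a pure term of weight at least $\eta$ plus a positive operator. Its purity is then at least $\eta^2$.

The same argument covers pure dephasing in a lossless structure. Take the Lindblad operators $\sqrt{\gamma^*}\,|XX\rangle\langle XX|$ and $\sqrt{\gamma^*}\sum_j|X_j\rangle\langle X_j|$. The evolution without a dephasing jump is that of Sec. 1 with $\gamma=\gamma_B=\gamma^*$. A reservoir designed for these values has $n=1$. Both photons then satisfy $V\ge\eta_X^2\ge1-2\gamma^*\tau_0$, without post-selection.

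## 4. Necessary Conditions

### 4.1 Form of the couplings

Allow an arbitrary XX reservoir, possibly with several channels. Suppose that the amplitude (3) in one channel is a non-zero product. The function $W=1/G$ is analytic in the upper half-plane, and

$$s\,w_1(\omega)+(\nu+i\gamma/2)\,w_2(\omega)=\varphi(\omega)\,q(\nu)\,W(\omega+\nu)\tag{S6}$$

for some $\varphi$ and some analytic $q\not\equiv0$. The set $S$ on which $\varphi\ne0$ has positive measure.

The left side is linear in $\nu$. Differentiating twice gives

$$q(\nu)W''(\omega+\nu)+2q'(\nu)W'(\omega+\nu)+q''(\nu)W(\omega+\nu)=0\tag{S7}$$

for almost all $\omega\in S$, and hence for all $\omega$ by analyticity.

Fix $\nu$ with $q(\nu)\neq0$. Then Eq. (S7) is a differential equation for $W$ with constant coefficients. So $W(z)$ equals either $c_1e^{k_1z}+c_2e^{k_2z}$ or $(c_1z+c_2)e^{kz}$.

Since $c(t)$ is bounded and continuous with $c(0)=1$, we have $W(iy)/(iy)\to1$ as $y\to\infty$. On this ray the first form is either bounded or exponentially large along a sequence, so it is excluded. The second form requires $k=0$ and $c_1=1$. Thus

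$$W=z-\omega_0+i\Gamma/2$$

for real constants $\omega_0$ and $\Gamma$. Here $\Gamma>0$, because a pair is emitted.

Equation (S7) now forces $q$ to be constant. Comparing powers of $\nu$ in Eq. (S6) gives

$$w_2=q\varphi,\qquad s\,w_1=q\varphi\,(\omega-\omega_0+ib).$$

For $s=0$, the second equation cannot hold on a set of positive measure. This case includes the ladder $|XX\rangle\to|X_2\rangle\to|0\rangle$. For $s\neq0$ we recover Eq. (4), shifted by $\omega_0$, with $f=q\varphi/s$.

### 4.2 Non-reciprocity

Suppose that $\gamma=\gamma_B=0$ and that the entire emission is a product state. Section 4.1 then applies to every XX channel $\ell$, with the same $\omega_0$ and $\Gamma$. Therefore

$$\sum_\ell w_{\ell1}w_{\ell2}^*=s\,(\omega-\omega_0+i\Gamma/2)\sum_\ell|f_\ell|^2.$$

In a reciprocal medium the left side is proportional to $\mathbf d_1\cdot\operatorname{Im}\mathcal G(\omega)\cdot\mathbf d_2$, where $\mathcal G$ is the electromagnetic Green tensor at the QD. This is real for linear dipoles. The right side has a frequency-dependent phase, which no rephasing of the excitons can remove. The environment must therefore be non-reciprocal.

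## 5. Finite Structures

### 5.1 Construction with $N$ cavity modes

Replace the average in Eq. (S4) by its $N$-point Gauss quadrature $\langle\cdot\rangle_N$. This rule has positive weights and is exact for polynomials of degree at most $2N-1$. Its nodes $\alpha_k>a_0$ are the zeros of the monic orthogonal polynomial $\pi_N$ of the distribution of $a$.

For the weights $(1-u)u^k$ these are Meixner polynomials, with monic recurrence coefficients $j^2u/(1-u)^2$. For the unit exponential distribution they are Laguerre polynomials, with coefficients $j^2$ [15]. In the variable $a$ both become $j^2s^2$, so

$$\langle\pi_N^2\rangle=(N!)^2s^{2N}.\tag{S8}$$

The new $|f|^2$ is a positive polynomial of degree $2N-2$ divided by $\prod_k(\omega^2+\alpha_k^2)$. Factorising the numerator, we may take $f=P(\omega)/\prod_k(\omega+i\alpha_k)$ with $\deg P=N-1$.

Now place $N$ single-sided cavities of linewidths $2\alpha_k$ along a one-way waveguide with negligible delays [16]. Number them from the output end. Up to constant phases, their modes expand in the outgoing modes as

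$$\chi_k(\omega)=\frac{\sqrt{\alpha_k/\pi}}{\omega+i\alpha_k}\prod_{j<k}\frac{\omega-i\alpha_j}{\omega+i\alpha_j}.$$

These functions span all strictly proper rational functions with denominator $\prod_k(\omega+i\alpha_k)$. Thus $w_2$ is a linear combination of the $\chi_k$, and $w_1$ is such a combination plus a constant. The expansion coefficients are the QD-cavity couplings. The constant is a direct coupling of transition 1 to the waveguide, downstream of the cavities.

For $N=1$, transition 1 radiates into the waveguide at rate $\Gamma-\gamma_B$. Transition 2 couples with strength $s\sqrt n$ to a single upstream cavity of linewidth $\Gamma-\gamma$.

### 5.2 Error bounds

The function $[\pi_N(-p)^2-\pi_N(a)^2]/(a+p)$ is a polynomial of degree $2N-1$ in $a$, so the quadrature is exact for it. Since $\pi_N$ vanishes at the nodes,

$$E(p)\equiv\Big\langle\frac1{a+p}\Big\rangle-\Big\langle\frac1{a+p}\Big\rangle_N=\Big\langle\frac{\pi_N(a)^2}{(a+p)\prod_k(\alpha_k+p)^2}\Big\rangle.\tag{S9}$$

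Write $C(t)=e^{-\lambda_-t}+\lambda_-\,\overline{te^{-\lambda t}}$, where the bar is the uniform average over $\lambda\in[\lambda_-,\lambda_+]$. With $p_\lambda=\lambda+\gamma/2-iz$, Eq. (S5) gives

$$\epsilon(z)=in\tilde D\,\Big[E(p_{\lambda_-})-\lambda_-\overline{E'(p_\lambda)}\Big].$$

For $\operatorname{Im}z\ge0$, each of the $2N+1$ factors in the denominator of Eq. (S9) has modulus at least $|D|$, because $a_0+\lambda_-+\gamma/2=\Gamma/2$. By Eq. (S8), the derivatives obey

$$|E^{(j)}(p_\lambda)|\le\frac{(2N+j)!}{(2N)!}\;\frac{(N!)^2s^{2N}}{|D|^{2N+1+j}}.$$

Using $|\tilde D|\le|D|$, $|D|\ge\Gamma/2$, $\lambda_-\le s$ and $n\le1$, we find

$$|\epsilon|\le\epsilon_N,\qquad|\epsilon'|\le\frac{2(2N+3)}{\Gamma}\,\epsilon_N.\tag{S10}$$

Assume $\epsilon_N<1$, since Eq. (9) is trivial otherwise. The rational function $G$ then has no pole in the closed upper half-plane, so the QD decays completely. Without background decay this gives $\eta=1$.

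If $\psi$ makes an angle $\theta$ with some product state, its largest Schmidt weight is at least $\cos^2\theta$. Hence $V\ge1-2\sin^2\theta$. By Eq. (S5), $\psi-fg=\epsilon\psi$, so $\sin\theta\le\epsilon_N$. This proves Eq. (9). The ratio $r=0.08$ corresponds to $x=2/9$, for which $\epsilon_1<0.0824$ and $\epsilon_2<0.0206$.

For Eq. (10), compare $\psi$ with the product state $\psi_1=f(\omega)g(\nu)/[1-\epsilon(\omega)]$. Pointwise,

$$|\psi-\psi_1|\le|\psi_1|\,\frac{|\nu|\,\sup|\epsilon'|}{1-\epsilon_N}.$$

At $\gamma=0$, the normalised spectrum $|g|^2$ has second moment $\lambda_+\lambda_-=s^2$. Equation (S10) therefore gives

$$1-V\le2\left[\frac{(2N+3)\,x\,\epsilon_N}{1-\epsilon_N}\right]^2=O(x^{4N+2}).$$

### 5.3 External etalon

For flat channels, $\Sigma=-i(\Gamma_1+\Gamma_2)/2$. Thus $G=1/D$ holds automatically, and Eq. (5) is not needed. External optics that return no light to the QD produce an output channel with

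$$w_j=t_j(\omega)\sqrt{\Gamma_j/2\pi},\qquad|t_1|^2+|t_2|^2\le1.$$

Set $\beta=\sqrt{b^2+s^2\Gamma_1/\Gamma_2}$. Use a resonant single-mode etalon whose energy decays at rate $\beta-b$ through the mirror facing input 1, and at rate $\beta+b$ through the other mirror. Input 1 is reflected into the output port and input 2 is transmitted into it. With equal path delays and a suitable constant relative phase,

$$t_1=\frac{\omega+ib}{\omega+i\beta},\qquad t_2=\frac{\sqrt{\beta^2-b^2}}{\omega+i\beta}.$$

These couplings have the form (4), with $f=\sqrt{\Gamma_1/2\pi}\,/(\omega+i\beta)$. Hence $\psi=fg$ and $\int|f|^2d\omega=\Gamma_1/(2\beta)$. This proves Eq. (11).

No static passive filter on the XX photon delivers a product state into one output channel more efficiently. By Sec. 4.1, such a filter must realise Eq. (4). The constraint $|t_1|^2+|t_2|^2\le1$ then reads

$$|f|^2\le\frac{\Gamma_1}{2\pi(\omega^2+\beta^2)},$$

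and the etalon attains this bound at every frequency.
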